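\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ncube}{\F_2^n}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\proP}{\mathcal{P}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\hh}{\widehat{h}}

\begin{document}

\title{Testing Disjunctions of Linear Functions without Self-Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If the zeros of a Boolean function on $\ncube$ are nearly closed under addition, must the function be close to a disjunction of linear functions? Chen, Sudan and Xie showed that it must, and obtained a one-sided tester with $O(1/\eps^2)$ queries. We give a simpler proof. Instead of correcting the function and then showing that the corrected zero set is a subspace, we intersect all hyperplanes that contain more than three quarters of the zeros. Two short estimates finish the argument, and the lower bound on the rejection probability of the three-query test improves from $\eps^2/128$ to $\eps^2/2$. The same inequality yields a non-adaptive one-sided tester with $O(1/\eps)$ queries.
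\end{abstract}

\section{Introduction}

A property tester reads a few values of a function and decides whether the function has a given property or is far from having it. For algebraic properties, the usual tester checks a defining identity at random points. The work lies in showing that a function which rarely violates the identity is close to one that never does.

The first example was the linearity test of Blum, Luby and Rubinfeld~\cite{BLR93}. It has two standard analyses. The original one uses \emph{self-correction}: a new function is defined by a vote at each point and is then shown to be linear. The second, due to Bellare et al.~\cite{BCHKS96}, reads the nearby linear function off the Fourier expansion and takes only a few lines. We give an analysis of the second kind for \emph{disjunctions} of linear functions. These are the functions whose zero set is a subspace. Together with the all-one function, they form the class $\proP$ of $(1,0,0)$-free functions.

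Bhattacharyya et al.~\cite{BCSX09} proved that $\proP$ is testable, with a tower-type bound. Chen, Sudan and Xie~\cite[Theorem~1]{CSX10} reduced the bound to $O(1/\eps^2)$ with one-sided error, and noted that a two-sided polynomial bound is implicit in~\cite{GOSSW11}. Subspaces of a prescribed dimension were tested in~\cite{PRS02,Gol16}, and Goldreich and Ron~\cite{GR20} gave one-sided $\tilde O(1/\eps)$-query testers when the dimension is unrestricted. More recently, Chen, Pires, Pitassi and Servedio~\cite{CPPS25} analyzed a subspace test on the way to an adaptive one-sided $O(1/\eps)$-query tester for conjunctions.

\subsection{Motivation for a new proof}

The direct proofs known to us first build a candidate set point by point, and then have to prove that it is closed under addition. In~\cite{CSX10}, after sparse zero sets are treated separately, the corrected function is shown to be well defined, then close to the input, then rarely violated at each point, and finally $(1,0,0)$-free. Lemmas~18 and~19 of~\cite{CPPS25} likewise show that a corrected function is close to the input and defines a subspace.

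The shortest earlier argument we know comes from additive combinatorics. It is due to Fournier~\cite{Fou77}; see~\cite[Appendix~A]{GT13} for an exposition and~\cite{BCLR08} for a related theorem on distributions. For a set $S$, its candidate consists of the shifts $x$ with $|S\cap(S+x)|\ge 2|S|/3$. A triangle inequality shows that the sum of two such shifts has overlap at least $|S|/3$. A separate counting argument rules out overlaps between $|S|/3$ and $2|S|/3$, which gives closure. It then remains to compare the candidate with $S$.

Our candidate is a subspace by definition, so only the comparison with $S$ is left.

\subsection{Our results}

\paragraph{Disjunction of linear functions.}
Let $R$ be the rejection probability of the three-query test of~\cite{CSX10}, and let $\mu$ be the density of zeros of $f$. Theorem~\ref{thm:main} states that
\[
R\ \ge\ \tfrac12\,\mu\cdot\dist(f,\proP)\ \ge\ \tfrac12\,\dist(f,\proP)^2
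\]
for every $f$. This is the theorem of Chen, Sudan and Xie, for the same test, with $1/2$ in place of $1/128$. The proof has one threshold and needs no assumption that $R$ is small or that $\mu$ is large. It uses only the three Fourier identities that also underlie the analysis of linearity in~\cite{BCHKS96}.

\paragraph{Two consequences.}
In~\cite{CSX10}, the testability of linearity is deduced from that of $\proP$ and Green's triangle removal theorem~\cite{Gre05}, at tower-type cost. The factor $\mu$ above makes triangle removal unnecessary (Section~\ref{sec:lin}). It also gives a one-sided tester for $\proP$ with $O(1/\eps)$ queries (Section~\ref{sec:opt}). In view of~\cite{GR20,CPPS25} we claim no novelty for the order $1/\eps$ itself; the feature of our tester is that it is non-adaptive. The proof of Theorem~\ref{thm:main} depends on neither consequence.

\subsection{Techniques}

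We take the disjunction of all linear functions that vanish on more than three quarters of the zeros of $f$, and let $H$ be its zero set. A zero of $f$ outside $H$ takes part in many violations, so there are few such zeros. The part of the Fourier expansion given by the chosen linear functions is constant on $H$, and $R$ bounds the rest of the expansion, so $f$ is nearly constant on $H$. Thus $f$ is close either to our disjunction or to the all-one function.

The ingredients are classical. The cubic Fourier identity is the one used in~\cite{BCHKS96}. The subspace $H$ is the annihilator of a large spectrum, a construction going back to Bogolyubov~\cite{Bog39}. The principle behind our first estimate, that shifts which nearly preserve a set lie in this annihilator, is familiar from work on Freiman's theorem; see~\cite{GRu07} and~\cite[Section~4]{San16}. Rounding a truncated Fourier expansion is standard in learning theory~\cite{LMN93}. Our contribution is the observation that these ingredients prove the theorem with no closure argument. We have not seen this proof elsewhere.

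\section{Preliminaries}

All probabilities and expectations are over independent uniform points of $\ncube$, unless stated otherwise. For $A\subseteq\ncube$ we write $1_A$ for its indicator and $\mu(A)=|A|/2^n$ for its density. We set $\dist(f,g)=\Pr_x[f(x)\ne g(x)]$, and call $f$ \emph{$\eps$-far} from a class if its distance to every member is at least $\eps$. Throughout, $0<\eps\le1$.

\begin{defn}[Tester]
A \emph{one-sided tester} for a class of functions is a randomized algorithm that, given $\eps$ and oracle access to $f$, always accepts members of the class and accepts each $\eps$-far function with probability at most $1/3$. It is \emph{non-adaptive} if its queries do not depend on the answers.
\end{defn}

A triple $(x,y,x+y)$ is a \emph{violation} of $f:\ncube\to\{0,1\}$ if $f$ vanishes at exactly two of its three entries. The class $\proP$ consists of the functions with no violation. We put
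\[
R=R(f)=\Pr_{x,y}\bigl[(x,y,x+y)\text{ is a violation of }f\bigr].
\]
Each entry of a triple is the sum of the other two, so $f\in\proP$ exactly when $f^{-1}(0)$ is closed under addition, that is, when it is empty or a subspace. As observed in~\cite{BCSX09}, this says that $f$ is the all-one function $\vec1$ or a disjunction of linear functions $x\mapsto\alpha\cdot x$.

Let $\chi_\alpha(x)=(-1)^{\alpha\cdot x}$, and for $h:\ncube\to\mathbb R$ let $\hh(\alpha)=\E_x[h(x)\chi_\alpha(x)]$. The $\chi_\alpha$ form an orthonormal basis and satisfy $\chi_\alpha(x+y)=\chi_\alpha(x)\chi_\alpha(y)$. Expanding in this basis gives
\begin{equation}\label{eq:fourier}
h=\sum_\alpha\hh(\alpha)\chi_\alpha,\qquad
\E_x[h(x)^2]=\sum_\alpha\hh(\alpha)^2,\qquad
\E_{x,y}[h(x)h(y)h(x+y)]=\sum_\alpha\hh(\alpha)^3.
\end{equation}

\section{Main results}

\subsection{Testing disjunction of linear functions}

The three-query test picks random $x$ and $y$ and rejects if $(x,y,x+y)$ is a violation. It never rejects a member of $\proP$.

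\begin{theorem}\label{thm:main}
Let $f:\ncube\to\{0,1\}$ and $\mu=\Pr_x[f(x)=0]$. Then
\[
R\ \ge\ \tfrac12\,\mu\cdot\dist(f,\proP)\ \ge\ \tfrac12\,\dist(f,\proP)^2.
\]
Hence $\proP$ has a non-adaptive one-sided tester with $O(1/\eps^2)$ queries.
\end{theorem}

\begin{proof}
Let $S=f^{-1}(0)$ and $h=1_S$; we may assume $S\neq\emptyset$. By symmetry $R=3v$, where $v=\Pr_{x,y}[x,y\in S,\ x+y\notin S]$. Call $\alpha$ \emph{heavy} if $\alpha\cdot y=0$ for more than three quarters of the points $y\in S$, or equivalently if $\hh(\alpha)>\mu/2$. Define the subspace
\[
H=\{x:\alpha\cdot x=0\text{ for every heavy }\alpha\},
\]
and let $m=\min\{\mu(H\cap S),\,\mu(H\setminus S)\}$. Both $\vec1$ and $1-1_H$ belong to $\proP$, so
\[
\dist(f,\proP)\le\mu(S\setminus H)+m.
\]
We show that \textbf{(1)} $\mu(S\setminus H)\le 2v/\mu$ and \textbf{(2)} $m\le 4v/\mu$.

\paragraph{Proof of (1).}
Given $x\in S\setminus H$, pick a heavy $\alpha$ with $\alpha\cdot x=1$. Adding $x$ sends more than $3|S|/4$ points of $S$ into $\{z:\alpha\cdot z=1\}$, which contains fewer than $|S|/4$ points of $S$. So $x+y\notin S$ for more than half of the points $y\in S$. Summing over $x$ gives $v\ge\mu(S\setminus H)\cdot\mu/2$.

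\paragraph{Proof of (2).}
Let $u=\sum_{\alpha\text{ heavy}}\hh(\alpha)\chi_\alpha$. By~\eqref{eq:fourier}, and since $\sum_\alpha\hh(\alpha)^2=\mu$ and $\hh(\alpha)\le\mu$ for all $\alpha$,
\[
v=\mu^2-\sum_\alpha\hh(\alpha)^3
=\sum_\alpha\hh(\alpha)^2\bigl(\mu-\hh(\alpha)\bigr)
\ \ge\ \frac\mu2\sum_{\alpha\text{ not heavy}}\hh(\alpha)^2
=\frac\mu2\,\E[(h-u)^2].
\]
Every heavy character equals $1$ on $H$, so $u$ takes a constant value $c$ there. Thus $\E[(h-u)^2]\ge m(1-c)^2+mc^2\ge m/2$, and $v\ge\mu m/4$.

\medskip
Adding (1) and (2) gives $\dist(f,\proP)\le 6v/\mu=2R/\mu$, and $\mu=\dist(f,\vec1)\ge\dist(f,\proP)$. Finally, an $\eps$-far function passes $\lceil3/\eps^2\rceil$ independent runs of the test with probability at most $e^{-3/2}<1/3$.
\end{proof}

\subsection{Linearity without triangle removal}\label{sec:lin}

A function is linear exactly when it lies in $\proP$ and has no triangle, meaning no triple $(x,y,x+y)$ on which it is identically $1$. This decomposition is the basis of~\cite[Theorem~3]{CSX10}. With Theorem~\ref{thm:main} it gives a linear bound, although with a worse constant than the direct analysis in~\cite{BCHKS96}.

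\begin{cor}
If $f$ is $\eps$-far from linear, then $\Pr_{x,y}[f(x)+f(y)\ne f(x+y)]\ge 3\eps/128$, where addition is modulo $2$. Hence linearity has a one-sided tester with $O(1/\eps)$ queries.
\end{cor}

\begin{proof}
The probability in question is $R$ plus the probability of a triangle. By inclusion--exclusion, the latter is
\[
1-3\mu+3\mu^2-\Pr[f(x)=f(y)=f(x+y)=0]\ \ge\ (1-\mu)(1-2\mu),
\]
which is at least $5/32$ if $\mu\le3/8$. Suppose $\mu>3/8$. A non-linear member of $\proP$ has zero set of density at most $1/4$, so its distance from $f$ is at least $1/8$. Therefore $\dist(f,\proP)\ge\min\{\eps,1/8\}\ge\eps/8$, and Theorem~\ref{thm:main} gives $R\ge3\eps/128$.
\end{proof}

\subsection{A limit of the three-query test, and a faster tester}\label{sec:opt}

Theorem~\ref{thm:main} is tight up to a factor of six.

\begin{prop}\label{prop:tight}
For $1\le k\le n$ and $\eps=2^{-k}$, there is a function $f$ with $\dist(f,\proP)=\mu=\eps$ and $R=3\eps^2$.
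\end{prop}

\begin{proof}
Let $f$ have zero set $S=\{x:x_1=1,\ x_2=\dots=x_k=0\}$. No sum of two points of $S$ lies in $S$, so $R=3\eps^2$. If a subspace $K$ contains a point $a\in S$, then adding $a$ maps $K\cap S$ into $K\setminus S$. So every subspace satisfies $|K\setminus S|\ge|K\cap S|$, and hence $|K\triangle S|\ge|S|$. Thus $\vec1$ is a nearest member of $\proP$.
\end{proof}

Independent repetition of the test therefore needs $\Omega(1/\eps^2)$ queries. However, a subspace with $O(1/\eps)$ points already contains on the order of $1/\eps^2$ triples, and these are independent enough for our purpose. Saving queries by using the span of a few random points is a standard device~\cite{GL89}; see~\cite{BH26} for a recent use in testing. The second-moment calculation is in Appendix~\ref{app:opt}.

\begin{theorem}\label{thm:opt}
The class $\proP$ has a non-adaptive one-sided tester with fewer than $384/\eps$ queries.
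\end{theorem}

\section{Concluding remarks}

Our proof is specific to characteristic two in one place. Estimate (1) uses the fact that a character which is not $1$ at a point is $-1$ there. In a general abelian group a character can be close to $1$ without being equal to it, so Fournier's argument remains the more general one.

Theorem~\ref{thm:main} and Proposition~\ref{prop:tight} place the best constant $C$ in $R\ge C\mu\cdot\dist(f,\proP)$ between $1/2$ and $3$, and we have not tried to determine it. We also leave open the question of Chen, Sudan and Xie on how disjunction affects the testability of polynomials of higher degree.

\begin{thebibliography}{99}

\bibitem{BCHKS96} M.~Bellare, D.~Coppersmith, J.~H{\aa}stad, M.~Kiwi and M.~Sudan. Linearity testing in characteristic two. \emph{IEEE Trans. Inform. Theory} 42(6), 1996.

\bibitem{BCLR08} M.~Ben-Or, D.~Coppersmith, M.~Luby and R.~Rubinfeld. Non-abelian homomorphism testing, and distributions close to their self-convolutions. \emph{Random Structures Algorithms} 32(1), 2008.

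\bibitem{BCSX09} A.~Bhattacharyya, V.~Chen, M.~Sudan and N.~Xie. Testing linear-invariant non-linear properties. In \emph{STACS}, 2009.

\bibitem{BLR93} M.~Blum, M.~Luby and R.~Rubinfeld. Self-testing/correcting with applications to numerical problems. \emph{J. Comput. System Sci.} 47(3), 1993.

\bibitem{Bog39} N.~Bogolyubov. Sur quelques propri\'et\'es arithm\'etiques des presque-p\'eriodes. \emph{Ann. Chaire Phys. Math. Kiev} 4, 1939.

\bibitem{BH26} N.~H.~Bshouty and G.~Haddad. Classes testable with $O(1/\eps)$ queries for $\eps$ below an $n$-independent threshold. arXiv:2604.05615, 2026.

\bibitem{CSX10} V.~Chen, M.~Sudan and N.~Xie. Property testing via set-theoretic operations. arXiv:1010.4925, 2010.

\bibitem{CPPS25} X.~Chen, W.~Pires, T.~Pitassi and R.~A.~Servedio. Relative-error testing of conjunctions and decision lists. arXiv:2504.08987, 2025.

\bibitem{Fou77} J.~J.~F.~Fournier. Sharpness in Young's inequality for convolution. \emph{Pacific J. Math.} 72(2), 1977.

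\bibitem{Gol16} O.~Goldreich. Reducing testing affine spaces to testing linearity of functions. ECCC TR16-080, 2016; revised 2020.

\bibitem{GL89} O.~Goldreich and L.~A.~Levin. A hard-core predicate for all one-way functions. In \emph{STOC}, 1989.

\bibitem{GR20} O.~Goldreich and D.~Ron. One-sided error testing of monomials and affine subspaces. ECCC TR20-068, 2020.

\bibitem{GOSSW11} P.~Gopalan, R.~O'Donnell, R.~A.~Servedio, A.~Shpilka and K.~Wimmer. Testing Fourier dimensionality and sparsity. \emph{SIAM J. Comput.} 40(4), 2011.

\bibitem{Gre05} B.~Green. A Szemer\'edi-type regularity lemma in abelian groups, with applications. \emph{Geom. Funct. Anal.} 15(2), 2005.

\bibitem{GRu07} B.~Green and I.~Z.~Ruzsa. Freiman's theorem in an arbitrary abelian group. \emph{J. London Math. Soc.} 75(1), 2007.

\bibitem{GT13} B.~Green and T.~Tao. On sets defining few ordinary lines. \emph{Discrete Comput. Geom.} 50(2), 2013. arXiv:1208.4714.

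\bibitem{LMN93} N.~Linial, Y.~Mansour and N.~Nisan. Constant depth circuits, Fourier transform, and learnability. \emph{J. ACM} 40(3), 1993.

\bibitem{PRS02} M.~Parnas, D.~Ron and A.~Samorodnitsky. Testing basic Boolean formulae. \emph{SIAM J. Discrete Math.} 16(1), 2002.

\bibitem{San16} T.~Sanders. A statistical approach to covering lemmas. arXiv:1610.07096, 2016.

\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:opt}}\label{app:opt}

Let $M=2^k$ be the least power of two with $M\ge192/\eps$. The tester chooses a uniformly random linear map $A:\F_2^k\to\ncube$ and queries $f(Aa)$ for every $a\in\F_2^k$. A \emph{line} is a set $\ell=\{a,b,a+b\}$ with $a,b$ distinct and nonzero. Let $X_\ell$ indicate that $(Aa,Ab,Aa+Ab)$ is a violation, and let $X=\sum_\ell X_\ell$. The tester rejects if $X>0$. It is non-adaptive, makes $M<384/\eps$ queries, and accepts every member of $\proP$.

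Suppose $f$ is $\eps$-far from $\proP$. Then $\mu\ge\eps$, and $R\ge\mu\eps/2$ by Theorem~\ref{thm:main}. The number of lines is $L=(M-1)(M-2)/6\ge M^2/8$. The map $A$ sends linearly independent vectors to independent uniform points, so $\E X=LR$.

Two disjoint lines span subspaces that meet only in $0$, so their indicators are independent. If distinct lines $\ell$ and $\ell'$ meet, then $\ell'=\{a,c,a+c\}$ with $a\in\ell$ and $c$ outside the span of $\ell$. Given the values of $A$ on $\ell$, each of $Ac$ and $A(a+c)$ is uniform, and $X_{\ell'}=1$ requires $f$ to vanish at one of them. Hence $\E[X_\ell X_{\ell'}]\le2\mu R$. A line meets at most $3M/2$ others, and $M\mu\ge1$, so
\[
\mathrm{Var}\,X\le LR\,(1+3M\mu)\le4LRM\mu.
\]
By Chebyshev's inequality,
\[
\Pr[X=0]\le\frac{4M\mu}{LR}\le\frac{64}{M\eps}\le\frac13. \qquad\qed
\]

\end{document}
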